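\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{A}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Xset}{\mathsf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}[1]{\textbf{A\ref{#1}}}

\title[Deviation Inequalities for Mixing Sequences]
{Sharp Deviation Inequalities and Moderate Deviations for Mixing Sequences\\
\vspace{6mm}
In\'egalit\'es de d\'eviation optimales et d\'eviations mod\'er\'ees pour les
suites m\'elangeantes}
\author{Claude}
\date{Autonomous unpublished manuscript}

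\begin{document}
\maketitle

\begin{abstract}
We prove a deviation inequality and a moderate deviation principle for strongly
mixing sequences with a general mixing rate and general tails. No Markov
structure is assumed. Under absolute regularity, the inequality holds for all
functions with bounded differences. For regular subgeometric rates we obtain the
Fuk--Nagaev inequality with its Gaussian term, and a necessary and sufficient
condition of Ledoux type for moderate deviations. Near the geometric rate a
further term appears, and we show that it cannot be reduced. In particular, the
exact range of moderate deviations for bounded geometrically mixing sequences is
$b_n=o(n/\log n)$. The inequalities of Hoeffding and McDiarmid hold, up to
constants, when the rate $a$ satisfies $\sum_k1/\log(e/a(k))<\infty$, and this
condition is sharp.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
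\begin{abstract}
Nous d\'emontrons une in\'egalit\'e de d\'eviation et un principe de
d\'eviations mod\'er\'ees pour les suites fortement m\'elangeantes, sans
structure markovienne. Pour les suites absolument r\'eguli\`eres,
l'in\'egalit\'e vaut pour toute fonction \`a diff\'erences born\'ees. Des
exemples stationnaires montrent que les conditions obtenues sont optimales.
\end{abstract}

\section{Introduction}

This paper determines how large the deviations of a dependent sequence can be
when only its mixing rate and its tails are known. For Harris recurrent Markov
chains such questions are treated by regeneration. Moderate deviation principles
(MDP) were proved in this way by \cite{AC} in the geometric case, and by
\cite{DjG} and \cite{DGM} in the subgeometric case. The last paper also gives a
deviation inequality and asks for a better one; see \cite{AB} and \cite{DGMe} for
later progress. The picture that emerges is that of independent variables
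\citep{Led}: a deviation is either Gaussian or produced by one long excursion.

Much less is known without the Markov property. The Fuk--Nagaev inequality of
\citet[Theorem 6.2]{Rio} allows any rate, but its first term is Gaussian only at
the price of a much larger second term. Better bounds have been proved for
particular rates. \cite{MPR11} treat subexponential rates, for a coupling
coefficient that also covers some non-mixing sequences. \cite{DMR24} treat
bounded variables and a range of polynomial rates. For bounded geometrically
mixing sequences, \cite{MPR09} obtain Bernstein inequalities with a factor
$\log^2n$ or $\log n\log\log n$, and the MDP for $b_n=o(n/(\log n\log\log n))$.
\cite{BD} prove large deviations at the rate $\exp(-k\log^{1+\delta}k)$. For
estimates of Cram\'er type under another notion of dependence, see \cite{Jir}.

The gap is wider for nonlinear functions of the sequence. The usual extensions
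of the inequality of \cite{McD} require mixing uniformly in the past
\citep{Mar,Sam,KR}, or a Markov structure \citep{CG,DG}. Without these, the tools
we know of are the independent blocks of \cite{Yu} and the moment bounds of
\cite{CCKR}. Neither gives the Gaussian tail on the scale $\sqrt n$.

We treat all rates, and both sums and nonlinear functions, by one argument. It
is presented in section~\ref{sec:passage}. In section~\ref{sec:dev} we deduce the
deviation inequalities (Theorems~\ref{th:sum} and~\ref{th:mcd}), and in
section~\ref{sec:mdp} a functional MDP (Theorem~\ref{th:mdp}). In
section~\ref{sec:opt} we prove converses (Theorems~\ref{th:lower}
and~\ref{th:iff}). The conclusion is that the Markov picture is correct for all
sequences with a regular subgeometric rate, and is false near the geometric rate.
There, dependence at many scales can cooperate. For bounded variables and the
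rate $e^{1-h(k)}$, the largest deviation that can have probability $e^{-\lambda}$
is of order
\begin{equation}\label{eq:headline}
\min\Big\{n,\ \sqrt{n\lambda}+\lambda\sum_{k:\,h(k)\le\lambda}\frac1{h(k)}\Big\}.
\end{equation}

Let $\{X_i\}_{i\ge1}$ be a random sequence. For $k\ge1$, compare the joint law of
$(X_i)_{i\le t}$ and $(X_i)_{i\ge t+k}$ with the product of their laws. The
supremum of the difference over $t$ and over all measurable sets is the
coefficient of absolute regularity $\beta(k)$. The supremum over $t$ and over
product sets is the strong mixing coefficient $\alpha(k)\le\beta(k)$.

A \emph{rate} is a non increasing sequence $a$ with $a(0)=1$ and $a(k)\to0$. Let
$Q:(0,1)\to(0,\infty)$ be non increasing, right continuous and integrable. We
work under one of the following two assumptions. Neither includes stationarity.

\begin{hyp}\label{A1}
The $X_i$ take values in a separable Banach space with norm $|\cdot|$,
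$\alpha(k)\le a(k)$ for $k\ge1$, and $\PP(|X_i|>Q(u))\le u$ for all $i$ and $u$.
\end{hyp}

\begin{hyp}\label{A2}
The $X_i$ take values in a standard Borel space $\Xset$, $\beta(k)\le a(k)$ for
$k\ge1$, and $Q\equiv1$.
\end{hyp}

As in \cite{Rio}, put $a^{-1}(u)=\min\{k:a(k)\le u\}$, $R(u)=a^{-1}(u)Q(u)$ and
\begin{equation}\label{eq:T}
T(x)=\frac1x\int_0^1Q(u)\one_{\{R(u)>x\}}\,du,\qquad x>0.
\end{equation}
The function $T$ is non increasing and right continuous. It takes the place of
the tail of an excursion. If $Q\equiv1$, then $T(x)=a(\lfloor x\rfloor)/x$. Our
bounds are expressed through
\begin{equation}\label{eq:Psi}
\begin{split}
K(m,u)&=\min\{x>0:\ mT(x)\le e^{-u}\},\\
\Psi(n,\lambda)&=\sum_{j\ge0:\ 2^j\le\lambda}2^j\,
K\big(\lceil n2^{-j}\rceil,\lambda2^{-j}\big),\qquad\lambda\ge1 .
\end{split}
\end{equation}
Both functions are non decreasing in each argument. The term $j=0$ of $\Psi$
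corresponds to one long excursion, and the term $j$ to $2^j$ shorter ones.

We write $S_i=X_1+\dots+X_i$. A measurable real function of several variables has
\emph{bounded differences} if changing one variable changes it by at most $1$.
The positive constants $c$ and $C$ may vary from line to line, and we make no
attempt to optimize them.

\section{Bounds for first passage probabilities}\label{sec:passage}

Fix $n\ge1$. We first define a class $\GG$ of processes $G=(G_i)_{i\ge0}$ with
$G_0=0$. Each has a starting time $s\in\{0,\dots,n\}$, is adapted to
$\FF_i=\sigma(X_1,\dots,X_{s+i})$, and is constant for $i\ge n-s$.

Under \A{A1}, $\GG$ consists of the processes $G_i=S_{(s+i)\wedge n}-S_s$.

Under \A{A2}, take any $F:\Xset^{n-s}\to\rset$ with bounded differences and set,
for $i\le n-s$,
\begin{align*}
F_i(x_1,\dots,x_i)&=\PE F(x_1,\dots,x_i,X_{s+i+1},\dots,X_n),\\
G_i&=F_i(X_{s+1},\dots,X_{s+i})-F_0 .
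\end{align*}
The class $\GG$ consists of all these processes. The expectation is not a
conditional one, so $G$ need not be a martingale. In return, $F_i$ has bounded
differences, $|G_i-G_{i-1}|\le1$, and freezing the first variables of $F$ gives
another element of $\GG$. The final value of $G$ is $F-\PE F$.

The following lemma is our substitute for regeneration. After a stopping time,
$G$ restarts up to an error $4x$, except with a probability of order $NT(x)$.

\begin{lemma}\label{lem:restart}
Assume \A{A1} or \A{A2}. Let $G\in\GG$, $1\le N\le n$ and $x>0$, and let
$\tau\ge1$ be a stopping time. There are a random time $\tau'\ge\tau$, a process
$\tilde G$ with $\tilde G_0=0$, and an event of probability at least $1-NT(x)$ on
which
\begin{equation}\label{eq:restart1}
|G_i-G_l-\tilde G_{(i-\tau')^+}|\le4x
\qquad\text{for }l\in\{\tau-1,\tau\},\ \tau\le i\le N .
\end{equation}
Moreover, for all measurable sets of paths $A_t$,
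\begin{equation}\label{eq:restart2}
\PP(\tau'<N,\ \tilde G\in A_{\tau'})\le
\PP(\tau\le N)\sup_{t<N}\sup_{G'\in\GG}\PP(G'\in A_t)+2NT(x).
\end{equation}
\end{lemma}

We apply it to the first passage over a line. For $\mu,y\ge0$ and an integer
$N\ge1$, let
\[
p(\mu,N,y)=\sup_{G\in\GG}\PP\big(|G_i|>y+\mu i\text{ for some }i\le N\wedge n\big).
\]

\begin{proposition}\label{prop:key}
Assume \A{A1} or \A{A2}. Let $J,N\ge1$ be integers, $\mu,y\ge0$,
$x_0,\dots,x_{J-1}>0$, and $Y=2^Jy+12\sum_{j<J}2^jx_j$. With $C_0=360000$, every
$G\in\GG$ satisfies
\begin{multline}\label{eq:key}
\PP\Big(\max_{i\le n}|G_i|>\mu n+\Big(1+\frac{2n}{2^JN}\Big)Y\Big)\\
\le\max\Big\{\big[C_0\,p(\mu,N,y)\big]^{2^J},\
\max_{j<J}\big[C_0\,(4^{J-j}N\wedge n)\,T(x_j)\big]^{2^j}\Big\}.
\end{multline}
\end{proposition}

Thus a small constant bound on $p$ over a short time gives an exponential bound
over a long time. A second moment is enough to start.

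\begin{proposition}\label{prop:base}
Assume \A{A1} or \A{A2}, and let $v>0$ be such that
\begin{equation}\label{eq:v}
\PE|G_i|^2\le vi\qquad\text{for all }G\in\GG,\ i\ge1 .
\end{equation}
Then, for $N\le n$ and $x,y>0$,
\[
p\big(0,N,y+\sqrt{2vN}+4x\big)\le 2vN/y^2+6NT(x).
\]
\end{proposition}

The proofs are in Appendix~\ref{app:passage}. Proposition~\ref{prop:base} is a
form of Ottaviani's inequality. Proposition~\ref{prop:key} rests on the squaring
argument of Kahane and \cite{HJ}. We apply it to a sloping line, as in Lundberg's
bound for the ruin probability, and the slope is what produces a Gaussian tail.
Gaps whose length depends on the scale were used before by \cite{BD} and, in
their Cantor-like blocks, by \cite{MPR09}.

\section{Deviation inequalities}\label{sec:dev}

\begin{theorem}\label{th:sum}
Assume \A{A1}, and $\PE|S_t-S_s|^2\le v(t-s)$ for $0\le s<t\le n$. There is an
absolute constant $C$ such that, for all $\lambda\ge1$,
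\[
\PP\Big(\max_{i\le n}|S_i|>C\big\{\sqrt{vn\lambda}+\Psi(n,\lambda)\big\}\Big)
\le Ce^{-\lambda}.
\]
\end{theorem}

For real centered variables, the covariance inequality of
\citet[Theorem 1.1]{Rio} shows that $v=8\int_0^1R(u)Q(u)\,du$ is admissible.

\begin{theorem}\label{th:mcd}
Assume \A{A2} and $V=\sum_{k\ge0}\sqrt{a(k)/(k+1)}<\infty$. There is an absolute
constant $C$ such that, for all $F=F(X_1,\dots,X_n)$ with bounded differences and
all $\lambda\ge1$,
\[
\PP\Big(|F-\PE F|>C\big\{V\sqrt{n\lambda}+\Psi(n,\lambda)\big\}\Big)
\le Ce^{-\lambda}.
\]
\end{theorem}

We now evaluate $\Psi$. In the rest of this section, $Z$ denotes either
$\max_{i\le n}|S_i|$ under the assumptions of Theorem~\ref{th:sum}, or
$|F-\PE F|$ under those of Theorem~\ref{th:mcd}. Constants may depend on $a$, $Q$
and $v$. Consider first the subgeometric case.

\begin{hyp}\label{A3}
There are $A\ge1$, $q>2$ and $\gamma\in(0,1)$ such that $g(x)=\log(A/T(x))$ is
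finite, $g(x)\ge1+q\log x$, and $g(tx)\le At^\gamma g(x)$ for all $t,x\ge1$.
\end{hyp}

\begin{corollary}\label{cor:FN}
Assume \A{A3}. There is $\vartheta<1/2$ such that
\begin{equation}\label{eq:Psisub}
\Psi(n,\lambda)\le C\{x+n^\vartheta(\lambda\wedge n)^{1-\vartheta}\}
\quad\text{whenever }x,\lambda\ge1\text{ and }nT(x)\le e^{-\lambda}.
\end{equation}
Consequently, for all $n\ge1$ and $x>0$,
\begin{equation}\label{eq:FN}
\PP(Z>x)\le Ce^{-cx^2/n}+CnT(cx).
\end{equation}
\end{corollary}

For faster rates, set
\[
h(k)=\log\frac e{a(k)},\qquad
D(\lambda)=\sum_{k\ge0:\ h(k)\le\lambda}\frac1{h(k)} .
\]

\begin{corollary}\label{cor:fast}
Assume $Q\equiv1$ and $\liminf_k k^{-\delta}h(k)>0$ for some $\delta>0$. Then
\begin{equation}\label{eq:Psifast}
\Psi(n,\lambda)\le4\lambda D(2\lambda)+Cn^{1/4}\lambda^{3/4},
\qquad1\le\lambda\le n,
\end{equation}
and $\PP(Z>C\{\sqrt{n\lambda}+\lambda D(2\lambda)\})\le Ce^{-\lambda}$ for all
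$\lambda\ge1$. In particular, if $\sum_k1/h(k)<\infty$, then
\begin{equation}\label{eq:Hoeff}
\PP(Z>x)\le Ce^{-cx^2/n}\qquad\text{for all }n\ge1,\ x>0.
\end{equation}
\end{corollary}

These results are proved in Appendix~\ref{app:dev}. Here are the main examples.

\medskip\noindent\textbf{Polynomial mixing.}
If $Q\equiv1$ and $a(k)\asymp k^{1-q}$ with $q>2$, then
\[
\PP(Z>x)\le Ce^{-cx^2/n}+Cnx^{-q}.
\]
For sums with $Q(u)=u^{-1/r}$ and $a(k)\asymp k^{-\rho}$, the same bound holds
with $q=r(\rho+1)/(r+\rho)$, provided that $q>2$.

\medskip\noindent\textbf{Subexponential mixing.}
If $Q\equiv1$ and $h(k)\asymp k^\gamma$ with $0<\gamma<1$, then
$\lambda D(\lambda)\asymp\lambda^{1/\gamma}$ and
\[
\PP(Z>x)\le C\exp\big(-c\min\{x^2/n,\,x^\gamma\}\big).
\]
A stationary chain satisfying the minorization and drift conditions of \cite{DGM}
falls under the first example, with $q=1/(1-\eta)$, if $\varphi(v)=v^\eta$ and
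$\eta>1/2$. It falls under the second, with $\gamma=1/(1+\eta)$, if
$\varphi(v)\asymp v/\log^\eta v$; see \cite{NT} and \cite{DFMS}. For sums, the
subexponential bound is essentially that of \cite{MPR11}. Here it holds for every
function with bounded differences.

\medskip\noindent\textbf{Geometric mixing.}
If $Q\equiv1$ and $a(k)\le Ce^{-ck}$, then $K(m,u)\le C(u+\log m)$ for $u\ge1$.
Hence $\Psi(n,\lambda)\le C\lambda\log(2n)$ for $\lambda\le n$, and
\[
\PP\Big(\max_{i\le n}|S_i|>x\Big)\le
C\exp\Big(-\frac{cx^2}{vn+x\log(2n)}\Big),
\]
with constants depending only on $a$. The same holds for $|F-\PE F|$ with $v=1$.
For geometrically ergodic Markov chains the latter bound holds without the
logarithm \citep{DG}. Theorem~\ref{th:lower} shows that in general it is needed.

\section{Moderate deviations}\label{sec:mdp}

Let $\{b_n\}$ be a positive sequence with $b_n/\sqrt n\to\infty$ and $b_n/n\to0$,
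and put $\lambda_n=b_n^2/n$. Let $\{X_i\}$ be stationary and centered, with values
in $\rset^d$. Under \A{A1} and
\begin{equation}\label{eq:DMR}
\int_0^1R(u)Q(u)\,du=\int_0^\infty xT(x)\,dx<\infty,
\end{equation}
the theorem of \cite{DMR94} states that $n^{-1}\mathrm{Cov}(S_n)$ converges to a
matrix $\Sigma$ and that each $\langle\theta,S_n\rangle$ satisfies Donsker's
invariance principle with variance $\langle\theta,\Sigma\theta\rangle$. Define
\[
\II_\Sigma(z)=\sup_{\theta\in\rset^d}
\big\{\langle\theta,z\rangle-\tfrac12\langle\theta,\Sigma\theta\rangle\big\}.
\]
Let $W_n\in C([0,1],\rset^d)$ be the polygonal line with $W_n(i/n)=S_i/b_n$. We
say that \emph{the MDP holds} if $W_n$ satisfies the large deviation principle
(LDP) with speed $\lambda_n$ and the following good rate function: it equals
$\int_0^1\II_\Sigma(w'(t))\,dt$ if $w$ is absolutely continuous and $w(0)=0$, and
$+\infty$ otherwise.

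\begin{theorem}\label{th:mdp}
Let $\{X_i\}$ be stationary and centered in $\rset^d$. Assume \A{A1},
\eqref{eq:DMR} and
\begin{equation}\label{eq:mdpcond}
\Psi(n,L\lambda_n)=o(b_n)\qquad\text{for every }L\ge1.
\end{equation}
Then the MDP holds.
\end{theorem}

The proof is in Appendix~\ref{app:mdp}. Assumption \A{A3} implies \eqref{eq:DMR}.
Under \A{A3}, \eqref{eq:Psisub} with $x=\varepsilon b_n$ shows that
\eqref{eq:mdpcond} follows from
\begin{equation}\label{eq:Ledoux}
\lim_{n\to\infty}\frac n{b_n^2}\log\big(nT(\varepsilon b_n)\big)=-\infty
\qquad\text{for every }\varepsilon>0 .
\end{equation}
This is the condition of \cite{Led}, with $T$ in place of the tail of a summand.
In the setting of Corollary~\ref{cor:fast}, \eqref{eq:mdpcond} follows from
\begin{equation}\label{eq:mdpfast}
\lim_{n\to\infty}\frac{b_n}n\,D(L\lambda_n)=0\qquad\text{for every }L\ge1 .
\end{equation}

\medskip\noindent\textbf{Polynomial mixing.}
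If $T(x)\asymp x^{-q}$ with $q>2$, the range is $b_n=o(\sqrt{n\log n})$.

\medskip\noindent\textbf{Subexponential mixing.}
If $\log(1/T(x))\asymp x^\gamma$ with $0<\gamma<1$, the range is
$b_n=o(n^{1/(2-\gamma)})$. For bounded variables, these two ranges are the ones
found for Markov chains by \cite{DGM}.

\medskip\noindent\textbf{Geometric and faster mixing.}
For bounded variables, the range is $b_n=o(n/\log n)$ if $h(k)\asymp k$, and
$b_n=o(n/\log\log n)$ if $h(k)\asymp k\log k$. It is $b_n=o(n)$ if
$\sum_k1/h(k)<\infty$.

\medskip
For Markov chains and power speeds, the condition on the rate is necessary for
each individual chain.

\begin{corollary}\label{cor:markov}
Let $\{X_i\}$ be a stationary, aperiodic, positive Harris chain on a standard
Borel space, with invariant law $\pi$. Let $0<\gamma<1$ and
$b_n=n^{1/(2-\gamma)}$. The MDP holds for $\{f(X_i)-\pi(f)\}$ for every bounded
measurable $f$ if and only if $k^{-\gamma}\log\beta(k)\to-\infty$.
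\end{corollary}

\section{Optimality}\label{sec:opt}

The examples of this section are stationary and absolutely regular, so they apply
to both \A{A1} and \A{A2}. We begin with the term $\lambda D(\lambda)$.

\begin{theorem}\label{th:lower}
Assume that $h$ is regularly varying with index $1$ and $\sum_k1/h(k)=\infty$.
There is a stationary centered real sequence with $|X_i|\le1$ and
$\beta(k)\le a(k)$ such that, for all large $\lambda$,
\[
\PP(S_\ell\ge\ell/2)\ge e^{-\lambda}
\qquad\text{for }1\le\ell\le\lambda D(\lambda)/11 .
\]
\end{theorem}

Independent signs give the term $\sqrt{n\lambda}$, and $D$ is slowly varying.
With Corollary~\ref{cor:fast}, this proves that \eqref{eq:headline} is the exact
order for $\max_{i\le n}|S_i|$ when $h$ is regularly varying with index $1$ and
$\lambda$ is large.

For a geometric rate, the example satisfies $\PP(S_n\ge n/2)\ge e^{-Cn/\log n}$
for large $n$. In all cases it satisfies $\PP(S_n\ge n/2)\ge e^{-o(n)}$. So even
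the rate $\exp(-k\log k)$ does not ensure exponential convergence in the law of
large numbers. Among regularly varying $h$, the condition $\sum_k1/h(k)<\infty$
is therefore necessary and sufficient for \eqref{eq:Hoeff}.

Let $\mathcal C(a,Q)$ be the class of stationary centered real sequences with
$\beta(k)\le a(k)$ for $k\ge1$ and $\PP(|X_1|>Q(u))\le u$ for all $u$.

\begin{theorem}\label{th:iff}
\begin{enumerate}
\item[(i)] Assume \A{A3}, and that $\sqrt u\,Q(u)$ is non decreasing near $0$.
The MDP holds for every sequence of $\mathcal C(a,Q)$ if and only if
\eqref{eq:Ledoux} holds.
\item[(ii)] Assume that $h$ is regularly varying with index $1$. The MDP holds
for every sequence of $\mathcal C(a,1)$ if and only if
$(b_n/n)D(b_n^2/n)\to0$.
\end{enumerate}
Both statements remain true with $\alpha$ in place of $\beta$.
\end{theorem}

The proofs are in Appendices~\ref{app:lower} and~\ref{app:iff}. We do not claim
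that $\Psi$ is optimal for irregular rates, or for unbounded variables outside
\A{A3}.

\appendix

\section{Proof of Lemma~\ref{lem:restart} and Propositions~\ref{prop:key}
and~\ref{prop:base}}\label{app:passage}

We use the truncation of \citet[Chapter 6]{Rio}. Under \A{A1}, for each $x>0$
there are $M\ge0$ and an integer $k\ge1$ such that
\begin{equation}\label{eq:trunc}
kM\le x,\qquad a(k)\le2kT(x),\qquad\PE(|X_i|-M)^+\le xT(x).
\end{equation}
Indeed, let $H$ be the Lebesgue measure of $\{R>x\}$, so that
$xT(x)=\int_0^HQ$. If $H=1$, take $M=0$ and $k\ge1/T(x)$. If $H<1$, take
$M=Q(H+)$ and $k=\lfloor x/M\rfloor$. Since $R(H+)\le x$, we have
$k\ge a^{-1}(H+)\ge1$. Hence $a(k)\le H\le xT(x)/M\le2kT(x)$. Finally,
$\PE(|X_i|-M)^+\le\int_0^1(Q-M)^+\le\int_0^HQ$.

By Markov's inequality, for any set $I$ of $N$ indices,
\begin{equation}\label{eq:good}
\PP\Big(\sum_{i\in I}(|X_i|-M)^+>x\Big)\le NT(x).
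\end{equation}
Outside this event, a sum of at most $k$ of the $X_i$, $i\in I$, has norm at most
$2x$. A sum of at most $2k$ of them has norm at most $3x$.

\begin{proof}[Proof of Lemma~\ref{lem:restart}]
Under \A{A1}, take $k$ from \eqref{eq:trunc}. Under \A{A2} the lemma is empty for
$x<1$, since then $T(x)>1$. For $x\ge1$ take $k=\lfloor x\rfloor$, so that again
$a(k)\le2kT(x)$.

Put $\tau'=k\lceil\tau/k\rceil+k$. Then $\tau'-\tau+1\le2k$ and
$\{\tau'=t\}\in\FF_{t-k}$. There are at most $N/k$ possible values $t<N$. Set
$\tilde G=0$ if $\tau'\ge N$ or $s+\tau'\ge n$; the zero process belongs to $\GG$.
Otherwise define $\tilde G$ on $\{\tau'=t\}$ as follows.

Under \A{A1}, let $\tilde G_i=G_{t+i}-G_t$. Then \eqref{eq:restart1} holds outside
the event in \eqref{eq:good}. The process $G_{t+\cdot}-G_t$ belongs to $\GG$ and
depends only on $(X_i)_{i>s+t}$. Therefore
\begin{equation}\label{eq:dec}
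\PP(\tau'=t,\ \tilde G\in A_t)\le
\PP(\tau'=t)\sup_{G'\in\GG}\PP(G'\in A_t)+a(k).
\end{equation}

Under \A{A2}, fix a point $o\in\Xset$, let
$\xi=(X_{s+1},\dots,X_{s+t-k},o,\dots,o)\in\Xset^t$, and put
\[
\tilde G_i=F_{t+i}(\xi,X_{s+t+1},\dots,X_{s+t+i})-F_t(\xi),
\]
stopped at $i=n-s-t$. Then $|G_{t+i}-G_t-\tilde G_i|\le2k$. As the increments of
$G$ are bounded by $1$, \eqref{eq:restart1} holds surely. For a fixed value of
$\xi$, the process $\tilde G$ is the element of $\GG$ attached to $F(\xi,\cdot)$
and to the starting time $s+t$. Replace the joint law of $(X_i)_{i\le s+t-k}$ and
$(X_i)_{i>s+t}$ by the product law and apply Fubini's theorem. This gives
\eqref{eq:dec} again.

In both cases, summing \eqref{eq:dec} over $t<N$ gives \eqref{eq:restart2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We first show that, for all $\mu,y\ge0$ and $x>0$,
\begin{equation}\label{eq:square}
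p(\mu,N,2y+4x)\le p(\mu,N,y)^2+3(N\wedge n)T(x).
\end{equation}
We may assume $N\le n$. Let $\tau$ be the first time with $|G_\tau|>y+\mu\tau$.
Suppose that \eqref{eq:restart1} holds and that $|G_i|>2y+4x+\mu i$ for some
$i\le N$. Then $\tau\le i$. Since $|G_{\tau-1}|\le y+\mu(\tau-1)$, we get
$|\tilde G_{(i-\tau')^+}|>y+\mu(i-\tau')^+$. In particular $\tau'<i\le N$. Now
\eqref{eq:restart2} gives \eqref{eq:square}.

Next we lengthen the time interval by increasing the slope. With $N'=4N\wedge n$,
\begin{equation}\label{eq:horizon}
p\Big(\mu+\frac{y+4x}N,\,4N,\,y+4x\Big)\le4p(\mu,N,y)+12N'T(x).
\end{equation}
For $r\in\{0,1,2,3\}$ with $rN<N'$, apply Lemma~\ref{lem:restart} up to time $N'$
with $\tau=rN+1$. Outside an event of probability $p(\mu,N,y)+3N'T(x)$,
\[
|G_i-G_{rN}|\le y+4x+\mu(i-rN)\qquad\text{for }rN<i\le(r+1)N\wedge N'.
\]
If this holds for every $r$, then $|G_i|\le\mu i+(1+i/N)(y+4x)$ for $i\le N'$.
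This proves \eqref{eq:horizon}.

Put $y'=2y+12x$, $\mu'=\mu+y'/(2N)$ and $\epsilon=N'T(x)$. The two inequalities
give
\[
p(\mu',4N,y')\le\min\big\{1,\ (4p(\mu,N,y)+12\epsilon)^2+3\epsilon\big\}
\le300\big\{p(\mu,N,y)^2+\epsilon\big\}.
\]
It follows that
\[
600\,p(\mu',4N,y')\le\max\big\{[600\,p(\mu,N,y)]^2,\ C_0\epsilon\big\}.
\]
Apply this $J$ times, with $x=x_{J-l}$ at step $l$. After step $l$ the time
horizon is $4^lN$ and the level is $y_l\le2^{l-J}Y$, with $y_J=Y$. The total
increase of the slope is
\[
\sum_{l=1}^J\frac{y_l}{2\cdot4^{l-1}N}\le\frac{2Y}{2^JN}.
\]
The error made at step $l$ is squared $J-l$ times. This yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Let $\tau$ be the first time with $|G_\tau|>y+\sqrt{2vN}+4x$. If $\tau\le N$ and
\eqref{eq:restart1} holds, then either $|G_N|>y$, or $\tau'<N$ and
$|\tilde G_{N-\tau'}|>\sqrt{2vN}$. Chebyshev's inequality and
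\eqref{eq:restart2} give
$\PP(\tau\le N)\le vN/y^2+\frac12\PP(\tau\le N)+3NT(x)$.
\end{proof}

\section{Proof of Theorems~\ref{th:sum} and~\ref{th:mcd} and of their
corollaries}\label{app:dev}

\begin{proof}[Proof of Theorem~\ref{th:sum}]
We prove the bound for $\max_{i\le n}|G_i|$, $G\in\GG$, under \eqref{eq:v} and
either \A{A1} or \A{A2}. We may assume $v>0$. Choose an absolute $u_*\ge1$ such
that $12C_0u^2\le e^u$ for $u\ge u_*$. The claim is trivial for $\lambda<2u_*$ if
$C\ge e^{2u_*}$.

Otherwise put $u_j=\lambda2^{-j}$ and $k_j=K(\lceil n2^{-j}\rceil,u_j)$. Choose
$J\ge1$ with $u_*\le u_J<2u_*$. We apply Proposition~\ref{prop:key} with
\[
\mu=0,\qquad N=\lceil n2^{-J}\rceil,\qquad x_0=k_0,\qquad
x_j=k_{j-1}\quad(1\le j<J).
\]
The term $j=0$ in \eqref{eq:key} is at most $C_0e^{-\lambda}$. For $1\le j\le J$
we have $NT(k_{j-1})\le e^{-2u_j}$ and $4^{J-j}\le u_j^2$. So each term with
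$1\le j<J$ is at most $(e^{-u_j})^{2^j}=e^{-\lambda}$.

If $N\ge2$, take $y=C_1\sqrt{vN}+4k_{J-1}$. By Proposition~\ref{prop:base},
\[
C_0\,p(0,N,y)\le\frac{2C_0}{(C_1-2)^2}+6C_0e^{-2u_J}\le e^{-u_J}
\]
for a large absolute constant $C_1$. Here $N\le2n2^{-J}$, so
$2^J\sqrt{vN}\le\sqrt{2vn\lambda}$. If $N=1$, take $y=2k_{J-1}$. We have
$p(0,1,2x)\le T(x)$, by \eqref{eq:good} under \A{A1} and trivially under \A{A2}.
Hence $C_0\,p(0,N,y)\le e^{-u_J}$ in this case too.

In both cases $Y\le C\{\sqrt{vn\lambda}+\Psi(n,\lambda)\}$, and \eqref{eq:key}
gives $\PP(\max_{i\le n}|G_i|>3Y)\le C_0e^{-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mcd}]
By the preceding proof, it suffices to check \eqref{eq:v} with $v=CV^2$. We
combine a telescoping bound, close to that of \cite{CCKR}, with the dyadic
argument of \cite{PU}. To simplify notation take $s=0$, and write
$X_{i:j}=(X_i,\dots,X_j)$. We claim that, for $t+m\le n$,
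\begin{equation}\label{eq:proj}
\big\|\PE[G_{t+m}-G_t\mid\FF_t]\big\|_2\le
\delta_m:=4\Big(\sum_{k,k'=1}^ma(k\vee k')\Big)^{1/2}.
\end{equation}

Let $\beta_k\le1$ be the total variation distance between the law of
$(X_i)_{i\ge t+k}$ and its conditional law given $\FF_t$. Then
$\PE\beta_k\le a(k)$. Fix $\xi\in\Xset^t$. Replace the last $m$ variables of
$F_{t+m}(\xi,\cdot)$ by a fixed point, one at a time, from left to right. This
writes the function as a constant plus $m$ terms bounded by $1$, of which the
$k$-th involves only the indices $\ge t+k$. Hence
$\PE[F_{t+m}(X_{1:t+m})\mid\FF_t]$ is within $2\sum_{k\le m}\beta_k$ of
$\phi(X_{1:t})$, where $\phi(\xi)=\PE F_{t+m}(\xi,X_{t+1:t+m})$.

Now $\phi(\xi)$ is the integral of $F(\xi,\cdot)$ for the product of the laws of
$X_{t+1:t+m}$ and $X_{t+m+1:n}$, while $F_t(\xi)$ is its integral for their joint
law. Replace the same $m$ variables from right to left. The $k$-th term involves
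no index strictly between $t+m+1-k$ and $t+m+1$, and the remainder involves only
$X_{t+m+1:n}$. Hence $|\phi(\xi)-F_t(\xi)|\le2\sum_{k=1}^ma(k)$. Both
$\PE\beta_k\beta_{k'}$ and $a(k)a(k')$ are at most $a(k\vee k')$, so
\eqref{eq:proj} follows.

Fix $i\le n$ and $r$ with $i\le2^r<2i$. For $l\le r$ set
$\Delta_{l,b}=G_{(b+1)2^l\wedge i}-G_{b2^l\wedge i}$ and
\[
M_l=\sum_{0\le b<2^{r-l}}\big(\Delta_{l,b}-\PE[\Delta_{l,b}\mid\FF_{b2^l}]\big).
\]
Then $\|M_0\|_2\le\sqrt i$ and $\|G_i-M_r\|_2\le\delta_{2^r}$. Moreover,
\[
M_{l+1}-M_l=\sum_{b\text{ odd}}\big(\PE[\Delta_{l,b}\mid\FF_{b2^l}]
-\PE[\Delta_{l,b}\mid\FF_{(b-1)2^l}]\big)
\]
is a sum of $2^{r-l-1}$ orthogonal terms of norm at most $\delta_{2^l}$. Since
$a$ is monotone, $\delta_{2^l}\le C\sum_{j\le l}2^j\sqrt{a(2^j)}$. Therefore
\[
\|G_i\|_2\le\sqrt{2i}\Big(1+\sum_{l\ge0}2^{-l/2}\delta_{2^l}\Big)
\le C\sqrt i\Big(1+\sum_{j\ge0}\sqrt{2^ja(2^j)}\Big)\le CV\sqrt i.\qedhere
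\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FN}]
Choose $\delta>0$ with $\vartheta=(1+\delta)/q<1/2$. Write
$m=\lceil n2^{-j}\rceil$, $u=\lambda2^{-j}\ge1$ and $k_j=K(m,u)$. The hypothesis
of \eqref{eq:Psisub} gives $k_j\le x$ and $\lambda\le g(x)\le Cx$.

If $u\le\delta\log m$, then $2^j<n$ and
$k_j\le(Ame^u)^{1/q}\le C(n2^{-j})^\vartheta$. These indices contribute at most
$Cn^\vartheta(\lambda\wedge n)^{1-\vartheta}$ to $\Psi$.

For the other indices, $u+\log(Am)\le C'u\le C'2^{-j}g(x)$, where
$C'=1+\delta^{-1}+\log A$. Those with $2^j<AC'$ contribute at most $Cx$. If
$2^j\ge AC'$, put $t=(2^j/(AC'))^{1/\gamma}$ and $y=\max(1,x/t)$. Then
$g(x)\le g(ty)\le2^jg(y)/C'$. So $g(y)\ge u+\log(Am)$, which means $k_j\le y$.
These indices contribute at most $2\lambda+Cx\sum_j2^{j(1-1/\gamma)}\le Cx$. This
proves \eqref{eq:Psisub}.

Now take $\lambda=\min\{x^2/n,-\log(nT(x))\}$. If $\lambda\ge1$, then $x\ge1$ and
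$\sqrt{n\lambda}+\Psi(n,\lambda)\le Cx$, so $\PP(Z>Cx)\le Ce^{-\lambda}$. If
$\lambda<1$, the last bound is trivial. This is \eqref{eq:FN}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fast}]
For $w\ge1$ let
\begin{equation}\label{eq:kappa}
\kappa(w)=\#\{k\ge0:\ h(k)\le w\}.
\end{equation}
Then $h(k)\le w$ if and only if $k<\kappa(w)$. Hence
\[
K(m,u)\le\kappa(1+u+\log m)\le\kappa(2u)+\kappa(2+2\log m)\le\kappa(2u)+Cm^{1/4}.
\]
Exchanging the sums over $j$ and $k$ gives
$\sum_j2^j\kappa(2\lambda2^{-j})\le4\lambda D(2\lambda)$, and \eqref{eq:Psifast}
follows. The deviation bounds follow for $\lambda\le n$. They are trivial for
$\lambda>n$, because $Z\le n$.
\end{proof}

\section{Proof of Theorem~\ref{th:mdp} and Corollary~\ref{cor:markov}}
\label{app:mdp}

\begin{proof}[Proof of Theorem~\ref{th:mdp}]
Suppose first that $d=1$, and write $\sigma^2=\Sigma$. Fix $z>0$,
$\varepsilon\in(0,1)$, $L>1$ and a large number $u_*$. Put
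$u_j=\lambda_n2^{-j}$ and choose $J$ with $u_*\le u_J<2u_*$. Let
\[
m=n2^{-J},\qquad x_j=K(\lceil n2^{-j}\rceil,Lu_j).
\]
Then $m\to\infty$ and $b_n2^{-J}=\sqrt{mu_J}$. By \eqref{eq:mdpcond},
$\sum_{j<J}2^jx_j=o(b_n)$.

\emph{Upper bound.} Let $\sigma>0$. Choose an integer $B$ with
$(1+2/B)(1-\varepsilon)<1$. Apply Proposition~\ref{prop:key} with
\[
N=\lceil Bm\rceil,\qquad\mu=\frac{zb_n}{2n},\qquad
y=\frac{(1-\varepsilon)zb_n}{2^{J+1}} .
\]
The level in \eqref{eq:key} is less than $zb_n$ for large $n$. A Brownian motion
with variance $\sigma^2$ reaches the line $y+\mu t$ with probability
$e^{-2\mu y/\sigma^2}$. Here $\mu\sqrt m=z\sqrt{u_J}/2$ and
$y/\sqrt m=(1-\varepsilon)z\sqrt{u_J}/2$. Apply the invariance principle along
subsequences on which $u_J$ converges. For large $n$ we obtain
\[
p(\mu,N,y)\le3\exp\{-(1-\varepsilon)z^2u_J/(2\sigma^2)\}.
\]
If $u_*$ is large enough in terms of $B$, then also
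\[
C_04^{J-j}NT(x_j)\le C_0Bu_j^2e^{-Lu_j}\le e^{-(L-1)u_j}.
\]
Therefore
\[
\limsup_n\frac1{\lambda_n}\log\PP(|S_n|\ge zb_n)\le
-\min\Big\{\frac{(1-\varepsilon)z^2}{2\sigma^2}-\frac{\log(3C_0)}{u_*},\ L-1\Big\}.
\]
Let $u_*,L\to\infty$ and then $\varepsilon\to0$. The bound becomes
$-z^2/(2\sigma^2)$. If $\sigma=0$, the argument applies with any positive number
in place of $\sigma$, and the limit is $-\infty$.

\emph{Lower bound.} For integers $\ell,\ell'\ge1$, $y\in\rset$ and $x>0$,
\begin{equation}\label{eq:super}
\PP(S_{\ell+\ell'}>2y-4x)\ge\PP(S_\ell>y)\PP(S_{\ell'}>y)-4\ell'T(x).
\end{equation}
To see this, take $k$ from \eqref{eq:trunc}. Write
$S_{\ell+\ell'}-S_\ell=U+U'$, where $U$ is the sum of the first $k\wedge\ell'$
terms. By \eqref{eq:good}, $\PP(|U|>2x)\le\ell'T(x)$. Hence
$\PP(U'>y-2x)\ge\PP(S_{\ell'}>y)-\ell'T(x)$. The events $\{S_\ell>y\}$ and
$\{U'>y-2x\}$ are independent up to $a(k)\one_{\{k<\ell'\}}\le2\ell'T(x)$.
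Removing the event $\{|U|>2x\}$ once more gives \eqref{eq:super}.

Let $\sigma>0$, $\rho>(1+\varepsilon)^2z^2/(2\sigma^2)$ and $L=\rho+1$. Put
$y_J=(1+\varepsilon)zb_n2^{-J}$ and $y_j=2y_{j+1}-4x_j$. Let $q_j$ be the minimum
of $\PP(S_\ell>y_j)$ over
$\ell\in\{\lfloor n2^{-j}\rfloor,\lceil n2^{-j}\rceil\}$. Each such $\ell$ is the
sum of two lengths of generation $j+1$, so \eqref{eq:super} gives
\[
q_j\ge q_{j+1}^2-4e^{-Lu_j}.
\]
If $u_*$ is large, the central limit theorem gives $q_J\ge2e^{-\rho u_J}$ for
large $n$. By descending induction, $q_j\ge2e^{-\rho u_j}$ for all $j$. Since
$y_0\ge zb_n$ for large $n$, we get $\PP(S_n>zb_n)\ge e^{-\rho\lambda_n}$.

The same bounds hold for $-S_n$. Hence $S_n/b_n$ satisfies the LDP with speed
$\lambda_n$ and rate function $\II_\Sigma$.

\emph{Dimension $d$.} The above applies to $\langle\theta,X_i\rangle$ for each
unit vector $\theta$. So $S_n/b_n$ is exponentially tight. By the theorem of
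\cite{Puh}, every subsequence has a further subsequence that satisfies an LDP
with a good rate function $\II$. By contraction, $\II$ and $\II_\Sigma$ have the
same infimum on each affine hyperplane. This gives
\[
\II(z)\ge\langle\theta,z\rangle-\tfrac12\langle\theta,\Sigma\theta\rangle
\quad\text{for all }\theta,
\]
that is, $\II\ge\II_\Sigma$. A point $z$ with $\II_\Sigma(z)<\infty$ is the
unique minimizer of $\II_\Sigma$ on some hyperplane. The infimum of $\II$ on this
hyperplane is attained, and it can only be attained at $z$. Thus
$\II=\II_\Sigma$.

\emph{Paths.} Nothing above relates different values of $n$, and $\Psi$ is
monotone. So if $n'\le n$ and $n'/n\to t>0$, then $S_{n'}/b_n$ satisfies the LDP
with speed $\lambda_n$ and rate function $\II_\Sigma/t$.

Consider the increments of $W_n$ over a fixed partition of $[0,1]$ into $r$
intervals. Take $x=K(n,L\lambda_n)=o(b_n)$ and $k$ from \eqref{eq:trunc}. From
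each increment delete the interpolation terms and the first $k$ summands. By
\eqref{eq:good}, this changes the increments by $o(1)$ outside an event of
probability $e^{-L\lambda_n}$. On product sets, the joint law of the trimmed
increments differs from the product of their laws by at most
$ra(k)\one_{\{k<n\}}\le2re^{-L\lambda_n}$. As $L$ is arbitrary, the increments
satisfy a joint LDP whose rate function is the sum of the individual ones.

Finally, apply Theorem~\ref{th:sum} with $\lambda=L\lambda_n$ to windows of
length about $\delta n$. The modulus of continuity of $W_n$ at $\delta$ is at
most $C\sqrt{v\delta L}+o(1)$, outside an event of probability
$C\delta^{-1}e^{-L\lambda_n}$. So $W_n$ is exponentially tight in
$C([0,1],\rset^d)$. The projective limit theorem and the inverse contraction
principle give the LDP for $W_n$. Its rate function is the supremum over
partitions of the sums above, which is the stated integral; see
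\citet[Theorems 4.6.1 and 4.2.4, and section 5.1]{DZ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:markov}]
Here $\lambda_n=b_n^\gamma$. Take $a=\beta$. If $h(k)/k^\gamma\to\infty$, then
$\lambda D(\lambda)=o(\lambda^{1/\gamma})$. Thus \eqref{eq:DMR} and
\eqref{eq:mdpfast} hold, and so does the MDP.

Conversely, assume the MDP. Choose $m$ such that
$E=\{x:\sup_A|P^m(x,A)-\pi(A)|\le1/4\}$ has $\pi(E)\ge3/4$, where $P$ is the
transition kernel. Let $\epsilon_k$ be the probability that the chain visits $E$
fewer than $2k/3$ times among $k$ consecutive instants. Take $f=\one_E$, and let
$n$ be the least integer with $b_n\ge k$. For fixed $\delta>0$ and large $k$,
\[
\epsilon_k\le\PP\Big(\sup_{t\le\delta}|W_n(t)|\ge1/13\Big).
\]
Apply the MDP and let $\delta\to0$. This gives
$k^{-\gamma}\log\epsilon_k\to-\infty$.

Run two copies of the chain from independent points of law $\pi$. Whenever both
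are in $E$ and no attempt is in progress, couple their next $m$ steps so that the
endpoints agree with probability at least $1/2$. Move them independently between
attempts, and together after a success. Suppose that each copy visits $E$ at
least $2k/3$ times before time $k$. Then they are in $E$ together at least $k/3$
times. If they differ at time $k$, at least $k/(3m)-1$ attempts have failed.
Hence $\beta(k)\le2\epsilon_k+2^{1-k/(3m)}$.
\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

Let $h$ be regularly varying with index $1$. Then so is the function $\kappa$ of
\eqref{eq:kappa}, and
\[
D(\lambda)=\int_1^\lambda\frac{\kappa(w)}{w^2}\,dw+\frac{\kappa(\lambda)}\lambda .
\]
By Karamata's theorem \citep[Proposition 1.5.9a]{BGT}, $D$ is slowly varying and
is equivalent to the integral. For $u\ge1$ and $\lambda\ge0$ put
\[
\Theta_u(\lambda)=\frac\lambda{10}\int_u^{\lambda\vee u}\frac{\kappa(w)}{w^2}\,dw .
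\]

\begin{proposition}\label{prop:set}
For all large $u$ there is a stationary random set $\Xi\subset\zset$ such that
$\PP(0\in\Xi)\le e^{-u/4}$, the sequence $\{\one_\Xi(i)\}$ satisfies
$\beta(k)\le e^{-u/4}a(k)$ for $k\ge1$, and
\[
\PP(\{1,\dots,\ell\}\subset\Xi)\ge e^{-\lambda}/4
\qquad\text{whenever }1\le\ell\le\Theta_u(\lambda).
\]
\end{proposition}

Theorem~\ref{th:lower} follows with a fixed $u$ and
$X_i=\one_\Xi(i)-\PP(0\in\Xi)$. Indeed, when $D$ is unbounded,
$\Theta_u(\lambda-2)\ge\lambda D(\lambda)/11$ for large $\lambda$.

The set $\Xi$ will contain long intervals, which by themselves would destroy the
mixing rate. We cancel their effect by inclusion and exclusion, so that an
interval has no influence once a short window inside it is hidden. The negative
terms that this creates are paid for with shorter intervals. Defining a process
by a signed formula and then checking positivity is a known way to build finitely
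dependent sequences; see \cite{AGKV}.

\begin{proof}[Proof of Proposition~\ref{prop:set}]
\emph{Step 1: parameters.} For $\ell\ge1$ define $c_\ell>u$ by
$\Theta_u(c_\ell)=\ell$, and set
\[
\epsilon_\ell=e^{-c_\ell},\qquad k_\ell=\lfloor\kappa(c_\ell/2)/4\rfloor,\qquad
m_\ell=\max(1,\lfloor\ell/k_\ell\rfloor).
\]
If $u$ is large, regular variation gives, for all $\ell$,
\begin{equation}\label{eq:rv}
k_\ell\ge\kappa(c_\ell)/9\ge c_\ell^{0.9},\qquad D(c_\ell)\le c_\ell^{0.1},\qquad
\ell\le c_\ell^{1.1},\qquad m_\ell\le c_\ell^{0.2}.
\end{equation}
In particular $c_\ell\ge\max(u,\sqrt\ell)$. So for large $u$,
\begin{equation}\label{eq:sums}
\sum_\ell\ell\,2^{m_\ell}e^{-\sqrt{c_\ell}}\le\frac14,\qquad
\sum_\ell\ell\,2^{m_\ell}e^{-c_\ell/2}\le e^{-u/3}.
\end{equation}

Cut each interval $U\subset\zset$ of length $\ell$ into $m_\ell$ consecutive
blocks, all but the last of length $k_\ell$. Every block has length less than
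$2k_\ell$, and at least $k_\ell$ if $m_\ell\ge2$. A \emph{pattern} of $U$ is a
nonempty union $S$ of blocks of $U$. Let $H(S)$ be the number of blocks that it
omits.

\emph{Step 2: the cost of a pattern.} Let $S$ be a pattern of $U$ with
$H=H(S)\ge1$, and let $\ell=|U|$. The maximal intervals of $S$ have lengths
$\ell_1,\dots,\ell_r$, where $r\le H+1$ and $\sum_i\ell_i\le\ell-Hk_\ell$. We
claim that
\begin{equation}\label{eq:cost}
\sum_{i=1}^r\big(c_{\ell_i}+\sqrt{c_\ell}\big)\le c_\ell .
\end{equation}
If not, write $c=c_\ell$ as $\sum_it_i$ with $0<t_i\le c_{\ell_i}+\sqrt c$. Since
$\kappa$ is non decreasing,
\[
\Theta_u(c)-\sum_i\Theta_u(t_i)
\le\frac{\kappa(c)}{10}\sum_it_i\Big(\frac1{t_i}-\frac1c\Big)
=\frac{(r-1)\kappa(c)}{10}.
\]
On $[0,c]$ the function $\Theta_u$ is non decreasing and $D(c)$-Lipschitz. Hence
$\Theta_u(t_i)\le\ell_i+\sqrt c\,D(c)$. It follows that
$Hk_\ell\le H\kappa(c)/10+2H\sqrt c\,D(c)$. For large $u$ this contradicts
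\eqref{eq:rv}.

\emph{Step 3: the random set.} For signed measures on subsets of a finite set, let
$\nu*\nu'$ be the image of $\nu\otimes\nu'$ under union. With the $\ell^1$ norm,
this is a commutative Banach algebra with unit $\delta_\emptyset$. For
$t\in\rset$ put
\[
B_S(t)=\exp\{t(\delta_S-\delta_\emptyset)\}
=e^{-t}\delta_\emptyset+(1-e^{-t})\delta_S .
\]
Then $B_S(t)*B_S(t')=B_S(t+t')$, and $B_S(t)$ is a probability if $t\ge0$.

Let $S$ be a pattern of $U$ with $H(S)$ odd, and let $\ell=|U|$. From each maximal
interval $I$ of $S$, the pair $(U,S)$ \emph{borrows} the amount
$d_I=2\epsilon_{|I|}e^{-\sqrt{c_\ell}}\le1$. Let $\eta$ be the convolution of the
measures $B_I(d_I)$. It is carried by subsets of $S$, and by \eqref{eq:cost},
\[
\eta(\{S\})\ge\prod_I(d_I/2)\ge\epsilon_\ell\ge1-e^{-\epsilon_\ell}.
\]
Consequently
\[
\rho_{U,S}:=\eta*B_S(-\epsilon_\ell)
=e^{\epsilon_\ell}\eta-(e^{\epsilon_\ell}-1)\delta_S
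\]
is a probability measure. If $H(S)$ is even and positive, set
$\rho_{U,S}=B_S(\epsilon_\ell)$.

A given interval $I$ lies in at most $\ell$ intervals of length $\ell$, each of
which has at most $2^{m_\ell}$ patterns. By \eqref{eq:sums}, the total amount
$\bar d_I$ borrowed from $I$ is at most $\epsilon_{|I|}/2$. For the full pattern,
set $\rho_{U,U}=B_U(\epsilon_{|U|}-\bar d_U)$.

Let $\Xi$ be the union of independent random sets with the laws $\rho_{U,S}$, over
all intervals $U$ and all their patterns $S$. It is stationary. The full patterns
alone give
\[
\PP(U\subset\Xi)\ge1-e^{-\epsilon_{|U|}/2}\ge\epsilon_{|U|}/4,
\]
which is the last assertion of the proposition.

Let $E\subset\zset$ be finite. The law $\nu$ of $\Xi\cap E$ is the convolution of
the traces on $E$ of all the $\rho_{U,S}$. By \eqref{eq:sums}, the exponents are
absolutely summable. The borrowed amounts cancel, and we are left with
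\begin{equation}\label{eq:law}
\nu=\exp\Big(\sum_U\zeta_U\Big),\qquad
\zeta_U=\epsilon_{|U|}\sum_S(-1)^{H(S)}(\delta_{S\cap E}-\delta_\emptyset).
\end{equation}
Here $\|\zeta_U\|_1\le2^{m_\ell+1}\epsilon_\ell$ if $|U|=\ell$. Taking $E=\{0\}$
gives $\PP(0\in\Xi)\le\exp(2e^{-u/3})-1\le e^{-u/4}$.

\emph{Step 4: mixing.} If some block of $U$ is disjoint from $E$, then
$\zeta_U=0$. Indeed, we may include $S=\emptyset$ in the sum \eqref{eq:law}, and
adding or removing that block changes the sign without changing $S\cap E$.

Fix $k\ge1$ and let $E=E_-\cup E_+$, with finite sets $E_-\subset(-\infty,0]$ and
$E_+\subset[k,\infty)$. Suppose that $U$ has length $\ell$ and meets both $E_-$
and $E_+$, and that $\zeta_U\ne0$. Then no block lies in $\{1,\dots,k-1\}$, so
$k<4k_\ell\le\kappa(c_\ell/2)$. Hence $h(k)\le c_\ell/2$ and
$\epsilon_\ell\le a(k)e^{-c_\ell/2}$. Let $\zeta$ be the sum of $\zeta_U$ over
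these $U$. By \eqref{eq:sums}, $\|\zeta\|_1\le2e^{-u/3}a(k)$.

The signed measure $\nu'=\nu*\exp(-\zeta)$ satisfies
\[
\|\nu-\nu'\|_1\le\theta:=4e^{-u/3}a(k)\le1 .
\]
Each term left in its exponent concerns only $E_-$ or only $E_+$. So
$\nu'=\nu'_-\otimes\nu'_+$, where both factors have total mass $1$. These factors
are the marginals of $\nu'$, and hence are within $\theta$ of the marginals
$\nu_\pm$ of $\nu$. Therefore
\[
\|\nu-\nu_-\otimes\nu_+\|_1\le2\theta+\theta(1+\theta)\le4\theta .
\]
Letting $E_\pm$ increase gives $\beta(k)\le2\theta\le e^{-u/4}a(k)$.
\end{proof}

\section{Proof of Theorem~\ref{th:iff}}\label{app:iff}

Sufficiency, with $\alpha$ or $\beta$, was shown after Theorem~\ref{th:mdp}; in
case (ii) recall that $D$ is slowly varying. Suppose now that the condition fails.

We first construct, for infinitely many $n$, a stationary random set $\Xi_n$ and
numbers $H_n\in(0,1)$, $M_n=Q(H_n)$ and $\theta_n\to0$ with two properties. The
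first is
\begin{equation}\label{eq:small}
\PP(0\in\Xi_n)\le\theta_nH_n,\qquad\beta_{\Xi_n}(k)\le\theta_na(k)\quad(k\ge1).
\end{equation}
For the second, let $\Xi_n^\pm$ be independent copies of $\Xi_n$ and
$Z^n_i=M_n\{\one_{\Xi_n^+}(i)-\one_{\Xi_n^-}(i)\}$. There are
$\varepsilon',L'>0$ such that, for each fixed integer $r\ge1$ and all large $n$ in
our set,
\begin{equation}\label{eq:linear}
\PP(Z_1^n+\dots+Z_n^n\ge r\varepsilon'b_n)\ge e^{-rL'\lambda_n}.
\end{equation}

\emph{Case (i).} There are $\varepsilon,L>0$ such that $nT(x)\ge e^{-L\lambda_n}$
for infinitely many $n$, where $x=\varepsilon b_n$. Let $H=H_n$ be the measure of
$\{R>x\}$. It is positive and tends to $0$. The hypothesis on $Q$ implies that $Q$
is continuous near $0$ and that $\int_0^HQ\le2HM$, where $M=Q(H)\le x$.

Put $\ell=\lceil x/M\rceil\le2x/M$. Then $T(x)\le4H/\ell$ and $\ell=o(n)$. Since
$R(H-)\ge x$, we have $a^{-1}(H-)\ge\ell$, that is, $a(\ell-1)\ge H$. Select each
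interval of length $\ell$ independently with probability
\[
\rho=n^{-1}e^{-(L+1)\lambda_n}\le4e^{-\lambda_n}H/\ell,
\]
and let $\Xi_n$ be the union of the selected intervals. Then
$\PP(0\in\Xi_n)\le\ell\rho$, and $\beta_{\Xi_n}(k)=0$ for $k\ge\ell$. For
$k<\ell$, deleting the intervals that contain $0$ makes the past and the future
independent, so $\beta_{\Xi_n}(k)\le3\ell\rho$. Thus \eqref{eq:small} holds with
$\theta_n=12e^{-\lambda_n}$.

With probability at least $(n\rho/(4r))^r$, each of $r$ disjoint stretches of
length $\lfloor n/r\rfloor$ in $\{1,\dots,n\}$ contains a selected interval of
$\Xi_n^+$. With probability tending to $1$, $\Xi_n^-$ avoids $\{1,\dots,n\}$.
Since $\ell M\ge\varepsilon b_n$, this gives \eqref{eq:linear}.

\emph{Case (ii).} There is $\varepsilon>0$ such that
$u_n:=D(\lambda_n)\ge\varepsilon n/b_n$ for infinitely many $n$. In particular
$u_n\to\infty$. Let $\Xi_n$ be given by Proposition~\ref{prop:set} with $u=u_n$.
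Then \eqref{eq:small} holds with $H_n=1/2$ and $\theta_n=2e^{-u_n/4}$. Since
$D(u_n)=o(u_n)$, we have for large $n$
\[
\Theta_{u_n}(r\lambda_n)\ge r\lambda_nu_n/11\ge r\varepsilon b_n/11 .
\]
So $\Xi_n^+$ contains $\{1,\dots,\lfloor r\varepsilon b_n/11\rfloor\}$ with
probability at least $e^{-r\lambda_n}/4$. The expected size of
$\Xi_n^-\cap\{1,\dots,n\}$ is at most
$ne^{-u_n/4}\le\varepsilon^{-1}b_nu_ne^{-u_n/4}=o(b_n)$. This gives
\eqref{eq:linear}.

\emph{A single sequence.} In either case choose $n_1<n_2<\dots$ in our set with
\[
\sum_j\theta_{n_j}\le\frac12,\qquad
n_j\sum_{l>j}\theta_{n_l}\le\frac14\quad\text{for all }j.
\]
Take all the sets $\Xi^\pm_{n_j}$ independent. Almost surely, each site belongs to
finitely many of them. Put $X_i=Z_i^{n_j}$, where $j$ is the largest index with
$i\in\Xi_{n_j}^+\cup\Xi_{n_j}^-$, and $X_i=0$ if there is no such index.

This sequence is stationary and symmetric. The coefficient $\beta$ is subadditive
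over independent components, so $\beta(k)\le a(k)$. Moreover,
\[
\PP(|X_1|>Q(u))\le\sum_{j:\,H_{n_j}<u}2\theta_{n_j}H_{n_j}\le u .
\]
Thus the sequence belongs to $\mathcal C(a,Q)$.

With probability at least $1/2$, no set of index $l>j$ meets $\{1,\dots,n_j\}$.
This event is independent of $Z^{n_j}$. Given the sets of index at least $j$, the
contribution of the smaller indices to $S_{n_j}$ is symmetric. By
\eqref{eq:linear}, for each $r$ and all large $j$,
\[
\PP(S_{n_j}\ge r\varepsilon'b_{n_j})\ge\tfrac14e^{-rL'\lambda_{n_j}}.
\]
The MDP would imply $\II_\Sigma(r\varepsilon')\le rL'$ for every $r$. This is
impossible, because $\II_\Sigma(r\varepsilon')$ is either quadratic in $r$ or
infinite.\qed

\end{document}
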